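\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Discrete approximations for all times]{Discrete approximations for all times of the defocusing nonlinear Schr\"odinger dynamical system: a finite-dimensional reduction approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-dimensional reductions of the Ablowitz--Ladik lattice and their continuum limit. For every finite-gap solution of the defocusing nonlinear Schr\"odinger equation we construct an exact lattice solution with the same wave numbers and frequencies. The error is of the optimal order $h^2$, uniformly in space and time. We then prove that every spatially periodic solution with $L^2$ initial data is a limit of lattice solutions, uniformly on the whole time axis. No smallness, genericity or Diophantine condition is needed.
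\end{abstract}
\maketitle

\section{Introduction}

Difference schemes are a basic tool in the study of nonlinear waves, and it is natural to ask how long a discrete model can follow the continuous one. For dispersive equations the main obstacle is that discretization changes the frequencies, so that the phases drift apart. We show that for an integrable scheme this drift can be removed by a small change of the initial data.

We consider the nonlinear Schr\"odinger (NLS) dynamical system
\begin{equation}\label{nls}
\psi_t=i\psi_{xx}-2i\alpha|\psi|^2\psi
\end{equation}
and its Ablowitz--Ladik discretization \cite{AL} with mesh $h>0$,
\begin{equation}\label{al}
\frac{d\psi_n}{dt}=\frac{i}{h^2}(\psi_{n+1}-2\psi_n+\psi_{n-1})-i\alpha|\psi_n|^2(\psi_{n+1}+\psi_{n-1}),\qquad n\in\mathbb Z .
\end{equation}
We assume $\alpha>0$ and rescale $\psi$ so that $\alpha=1$.

Cie\'sli\'nski and Prykarpatski \cite{CP} restrict \eqref{al} to the critical set of a combination of conservation laws. They obtain finitely many differential equations and an algebraic recurrence, worked out for four complex unknowns. They state, without proof, that the reduced solutions approach solutions of \eqref{nls} if the reduced flow is complete and nonsingular as $h\to0$. They also give a discretization which reproduces a frequency of the linearized equation exactly, and they leave the nonlinear case open.

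Finite-gap solutions of \eqref{al} with fixed $h$ are constructed in \cite{MEKL,GHMT}. The continuum limit of travelling wavetrains is computed in \cite{BS}. For general data, Killip, Ouyang, Visan and Wu \cite{KOVW} prove that \eqref{al} converges to \eqref{nls} in $L^2(\mathbb R)$ on bounded time intervals. On the circle, Choi \cite{Ch} obtains errors $O(h^\gamma\langle t\rangle^p)$ in $L^2$ for the on-site discretization and $H^s$ data, $s>0$. Results on very long or infinite times concern special solutions, such as solitary waves \cite{BF}, or nonresonant tori of finite-dimensional systems \cite{Sh}.

Our first result concerns the $m$-gap solutions of \eqref{nls}, which are described in Section \ref{s3}. They have the form
\begin{equation}\label{fg}
\psi(x,t)=U_0(\theta+xk+t\omega),\qquad k,\omega\in\mathbb R^m,\quad \theta\in\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m,
\end{equation}
and need not be periodic in $x$.

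\begin{theorem}\label{t1}
Let $m\ge1$ and let \eqref{fg} be any $m$-gap solution. There are $h_0>0$ and a real analytic function $U:\mathbb T^m\times(-h_0^2,h_0^2)\to\mathbb C$ with $U(\cdot,0)=U_0$ such that, with the same $k$ and $\omega$,
\begin{equation}\label{hull}
\psi_n(t)=U(\theta+nhk+t\omega,\,h^2)
\end{equation}
solves \eqref{al} for $0<h<h_0$. This solution lies on the reduction of order $m$ constructed in Section \ref{s2}, and
\[
\sup_{n\in\mathbb Z,\ t\in\mathbb R}|\psi_n(t)-\psi(nh,t)|\le Ch^2 .
\]
If $\psi$ is not constant in $x$, there is $c>0$ such that, for small $h$, this supremum is at least $ch^2$ for every solution of \eqref{al}.
\end{theorem}

The second result covers all periodic solutions. By scaling we take the period to be $1$. For $h=1/P$, $P\in\mathbb N$, let $\mathcal I_h$ map a $P$-periodic sequence to its interpolant in the span of $e^{2\pi ilx}$, $-P/2<l\le P/2$.

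\begin{theorem}\label{t2}
Let $s\ge0$ be an integer, and let $\psi$ be the solution of \eqref{nls} with any initial value $\psi_0\in H^s(\mathbb R/\mathbb Z)$. There are global $P$-periodic solutions $\psi^h$ of \eqref{al}, $h=1/P$, such that
\[
\lim_{h\to0}\ \sup_{t\in\mathbb R}\|\mathcal I_h\psi^h(t)-\psi(t)\|_{H^s}=0 .
\]
\end{theorem}

\begin{remark}
Unlike in \cite{KOVW,Ch}, the lattice data are not obtained by sampling or filtering $\psi_0$. A correction is unavoidable. The plane wave $ae^{i(kx-\omega t)}$ with $a>0$, $k\ne0$ has $\omega=k^2+2a^2$. Its samples evolve under \eqref{al} with the smaller frequency $4h^{-2}\sin^2(kh/2)+2a^2\cos kh$, so the error reaches $2a$ for every $h$. The nonlinearity is also essential. For $\alpha=0$ the frequencies do not depend on the data, and Theorem \ref{t2} fails for every nonconstant $\psi_0$.
\end{remark}

The proofs use several known ideas. Polynomial Lax matrices and their B\"acklund maps are standard \cite{Mu,KV}, and the link between the two hierarchies is discussed in \cite{Ve}. The parametrization of finite-gap solutions by wave numbers and frequencies goes back to Krichever and to Bikbaev and Kuksin \cite{BK}, who treat the KdV equation. The period-preserving variations are those of Grinevich and Schmidt \cite{GS}, and the matrix $K$ below appears in \cite{Ko}. Adjusting the actions to keep the frequencies fixed is the device of Kolmogorov's theorem.

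\section{The finite-dimensional reduction scheme: the case of arbitrary order}\label{s2}

Fix $m\ge1$. The reduced phase space consists of pairs $(A,B)$, where $A(\lambda)$ is a real polynomial of degree $m$ and $B(\lambda)$ is a complex polynomial of degree less than $m$. We work in a bounded set of pairs on which the leading coefficient of $A$ is close to $1$. The parameter $h$ is small and of either sign. Put
\[
B^*(\lambda)=\overline{B(\bar\lambda)},\quad \rho(\lambda)=1+h^2\lambda^2,\quad \kappa=i/h,\quad \Lambda=\operatorname{diag}(1-ih\lambda,\,1+ih\lambda),
\]
\[
M^\mp=\begin{pmatrix}A&i(1\pm ih\lambda)B\\ i(1\mp ih\lambda)B^*&-A\end{pmatrix},\qquad R=A^2-\rho BB^* .
\]
Then $M^+=\Lambda M^-\Lambda^{-1}$ and $\det M^\pm=-R$. We attach a pair to an edge of the lattice. The field values at the two ends of the edge are
\[
\psi^\pm_h=\pm\kappa\,\frac{B(\pm\kappa)}{A(\pm\kappa)} .
\]
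These functions are analytic in $(h,A,B)$, also at $h=0$, and $\psi_h^-=\psi^+_{-h}$. If $h=0$ and $A$ is monic, both equal the coefficient of $\lambda^{m-1}$ in $B$.

Define the recurrence $S_h(A,B)=(\tilde A,\tilde B)$ by
\begin{equation}\label{shift}
\tilde M^-=GM^+G^{-1},\qquad G=\begin{pmatrix}1&h\psi\\ h\bar\psi&1\end{pmatrix},\qquad\psi=\psi_h^+ .
\end{equation}
With $\beta=(1-ih\lambda)B$, this reads
\begin{align*}
(1-h^2|\psi|^2)\tilde A&=(1+h^2|\psi|^2)A+ih(\psi\beta^*-\bar\psi\beta),\\
(1-h^2|\psi|^2)\tilde B&=B-h^2\psi^2B^*-2ih\,\frac{\lambda B-\psi A}{1+ih\lambda}.
\end{align*}
The last numerator vanishes at $\kappa$. So the quotient is a polynomial of degree less than $m$, and it equals its own Taylor polynomial at $\lambda=0$. Hence $S_h$ is well defined and analytic in $(h,A,B)$. It preserves $R$, and $S_0$ is the identity.

The vector $(0,1)^\intercal$ is an eigenvector of $M^+(-\kappa)$ with eigenvalue $-A(-\kappa)$. So $(h\psi,1)^\intercal$ is an eigenvector of $\tilde M^-(-\kappa)$ with the same eigenvalue, which gives the first of the relations
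\begin{equation}\label{rev}
\psi_h^-\circ S_h=\psi_h^+,\qquad S_{-h}=S_h^{-1}.
\end{equation}
The second follows from the first. Indeed, the change $h\to-h$ exchanges $M^+$ with $M^-$ and turns $G$ into a multiple of $G^{-1}$.

For real $\mu$ let
\[
V_\mu=\frac{i}{\lambda-\mu}\begin{pmatrix}(1+h^2\lambda\mu)A(\mu)&i\rho(\mu)(1+ih\lambda)B(\mu)\\ i\rho(\mu)(1-ih\lambda)B^*(\mu)&-(1+h^2\lambda\mu)A(\mu)\end{pmatrix}.
\]
The equation $D_\mu M^-=[V_\mu,M^-]$ defines a vector field $D_\mu$ which preserves $R$:
\begin{equation}\label{D}
\begin{aligned}
D_\mu A(\lambda)&=i\rho(\lambda)\rho(\mu)\,\frac{B(\lambda)B^*(\mu)-B(\mu)B^*(\lambda)}{\lambda-\mu},\\
D_\mu B(\lambda)&=2i\,\frac{(1+h^2\lambda\mu)A(\mu)B(\lambda)-\rho(\mu)B(\mu)A(\lambda)}{\lambda-\mu}.
\end{aligned}
\end{equation}
It is a polynomial in $h^2$ and in $\mu$, of degree at most $m$ in $\mu$. We extend it to complex $\mu$ accordingly.

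\begin{lemma}\label{comm}
The fields $D_\mu$ commute with each other and with $S_h$.
\end{lemma}

\begin{proof}
By continuity we may assume $h\neq0$. Let $\mathfrak g$ be the space of traceless rational matrices $Z(\lambda)$, regular at $\pm\kappa$ and $\infty$, such that
\[
Z_{12}(\kappa)=Z_{21}(-\kappa)=0,\qquad Z_{11}(\kappa)+Z_{11}(-\kappa)=0 .
\]
This is a Lie algebra, and its only element without poles is $0$. Since $(V_\mu)_{11}(\pm\kappa)=\pm hA(\mu)$, the matrix $V_\mu$ is the unique element of $\mathfrak g$ whose only pole is a simple one at $\mu$ with residue $i\rho(\mu)M^-(\mu)$.

For $\mu\ne\nu$, the matrix $Z=D_\mu V_\nu-D_\nu V_\mu-[V_\mu,V_\nu]$ belongs to $\mathfrak g$. Its residues at $\mu$ and $\nu$ vanish by the definition of the fields. Hence $Z=0$, and $[D_\mu,D_\nu]M^-=[Z,M^-]=0$.

Next put $V^+=\Lambda V_\mu\Lambda^{-1}$, which is $V_\mu$ with $h$ replaced by $-h$. Differentiating \eqref{shift} gives
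\[
D_\mu\tilde M^-=[Z,\tilde M^-],\qquad\text{where}\quad ZG=GV^++D_\mu G .
\]
This $Z$ is regular at $\infty$, and its trace does not depend on $\lambda$. Its only pole is at $\mu$, with residue $i\rho(\mu)\tilde M^-(\mu)$. Since $\tilde M^-_{12}(\kappa)\equiv0$ and $\tilde A(\kappa)\ne0$, we get $Z_{12}(\kappa)=0$. In the same way $Z_{21}(-\kappa)=0$. The diagonal entries of $ZG=GV^++D_\mu G$ then give $Z_{11}(\kappa)=hA(\mu)=Z_{22}(-\kappa)$. So the traceless part of $Z$ lies in $\mathfrak g$ and equals $V_\mu\circ S_h$. This proves that $D_\mu$ commutes with $S_h$.
\end{proof}

From now on $R$ is monic. Let $\Gamma$ be a fixed positively oriented circle about $0$ which encloses the zeros of $R$, and let $h$ be so small that $\pm\kappa$ lie outside it. With $y=\sqrt R\sim\lambda^m$, define the real vector field
\begin{equation}\label{Y}
Y_h=\frac1{2\pi i}\oint_\Gamma\frac{2\mu^2}{\rho(\mu)^2}\,D_\mu\,\frac{d\mu}{y(\mu)} .
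\end{equation}
It is analytic in $h^2$, preserves $R$, and commutes with $S_h$ and all $D_\mu$.

\begin{proposition}\label{red}
If $a(t)$ is an integral curve of $Y_h$, then $\psi_n(t)=\psi_h^+(S_h^na(t))$ solves \eqref{al}.
\end{proposition}

\begin{proof}
From \eqref{D} and $\kappa-\mu=\kappa(1+ih\mu)$ we find
\begin{equation}\label{Dpsi}
D_\mu\psi_h^\pm=\pm2hA(\mu)\psi_h^\pm-2i(1\mp ih\mu)B(\mu).
\end{equation}
Put $f(\mu)=D_\mu\psi_n/y(\mu)$. First take $(A,B)=S_h^na$, so that $\psi^+_h=\psi_n$ and $\psi^-_h=\psi_{n-1}$ by \eqref{rev}. Since $y(\pm\kappa)=A(\pm\kappa)$, we get $f(\pm\kappa)=\mp2h\psi_n$. The identity $(A/y)^2=1+\rho BB^*/R$ gives $(A/y)'(-\kappa)=-h^2\psi_{n-1}\bar\psi_n/\kappa$. Hence
\[
f'(-\kappa)=-2ih^2(1-h^2|\psi_n|^2)\psi_{n-1}.
\]
By Lemma \ref{comm} we may also compute $f$ at $S_h^{n+1}a$, using the lower signs in \eqref{Dpsi}. This gives $f'(\kappa)=-2ih^2(1-h^2|\psi_n|^2)\psi_{n+1}$.

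The integrand in \eqref{Y} is $O(\mu^{-2})$ at infinity. Its residues at $\pm\kappa$ yield
\begin{align*}
Y_h\psi_n&=-\frac1{2h^4}\Big(f'(\kappa)+f'(-\kappa)+\frac{f(\kappa)-f(-\kappa)}{\kappa}\Big)\\
&=\frac{i}{h^2}\big((1-h^2|\psi_n|^2)(\psi_{n+1}+\psi_{n-1})-2\psi_n\big),
\end{align*}
which is \eqref{al}.
\end{proof}

\begin{remark}
In the variable $z=(1-ih\lambda)/(1+ih\lambda)$, the matrix $G\Lambda$ is proportional to the Ablowitz--Ladik transfer matrix, and \eqref{shift} is the stationary zero-curvature equation of \cite{GHMT}. So $(Y_h,S_h)$ is a reduction of the kind considered in \cite{CP}, taken among bounded sequences. The index $N$ of \cite{CP} corresponds to $m=2N+2$. The advantage of the coordinates $(A,B)$ is that they remain regular at $h=0$.
\end{remark}

At $h=0$ both matrices $M^\pm$ equal one matrix $M$, and $V_\mu=iM(\mu)/(\lambda-\mu)$. Let $A$ be monic and put
\[
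\mathcal L=\begin{pmatrix}-i\lambda&\psi\\ \bar\psi&i\lambda\end{pmatrix}.
\]
Then $\mathcal L$ is the polynomial part of $-i\lambda M/y$, and $G\Lambda=1+h\mathcal L+O(h^2)$. Therefore the field $X=\partial_hS_h|_{h=0}$ satisfies
\begin{equation}\label{X}
XM=[\mathcal L,M],\qquad X=\frac1{2\pi i}\oint_\Gamma\mu\,D_\mu\,\frac{d\mu}{y(\mu)} .
\end{equation}

\section{Invariant tori of the continuous NLS system and their frequencies}\label{s3}

In this section $h=0$. Let $\mathcal R_m$ be the set of monic polynomials $R$ of degree $2m$ with simple real zeros $E_1<\dots<E_{2m}$. The gaps are $g_j=(E_{2j-1},E_{2j})$. The function $y$ is holomorphic outside their closures, and $\gamma_j$ denotes a small positive loop around $\bar g_j$.

Choose a point $(\mu_j,\nu_j)$ on each oval $O_j=\{\mu\in\bar g_j,\ \nu^2=-R(\mu)\}$. Let $u=\prod(\lambda-\mu_j)$, and let $b$ be the polynomial of degree less than $m$ with $b(\mu_j)=\nu_j$. Put
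\[
w=(R+b^2)/u,\qquad A=(u+w)/2,\qquad B=(w-u)/2+ib .
\]
Then $A^2-BB^*=R$. These pairs form a torus $\mathbb T_R\simeq O_1\times\dots\times O_m$. Every nearby pair with monic $A$ is obtained in the same way from a nearby $R$, by taking the zeros of $u=A-(B+B^*)/2$. Together with the scaling $(A,B)\mapsto(cA,cB)$, this shows that $(A,B)\mapsto R$ is a submersion along $\mathbb T_R$.

The \emph{$m$-gap solutions} of \eqref{nls} are the values of $\psi_0^+$ along the commuting flows of $X$ and $Y_0$ on these tori, with times $x$ and $t$. They are the classical real finite-gap solutions \cite{IK,GH}.

From \eqref{D} we obtain $D_\mu u(\lambda)=2(b(\lambda)u(\mu)-b(\mu)u(\lambda))/(\lambda-\mu)$, so
\[
D_\mu\mu_j=\frac{2\nu_j\,u(\mu)}{(\mu-\mu_j)u'(\mu_j)} .
\]
For a real polynomial $P$ of degree less than $m$, consider the closed form $\eta_P=\sum_jP(\mu_j)\,d\mu_j/\nu_j$. Lagrange interpolation gives $\eta_P(D_\mu)=2P(\mu)$. So the fields $D_\mu$ at $m$ distinct real points are independent, and $\mathbb T_R$ has angle coordinates $\theta$ in which they are constant. We choose $\theta_j$ dual to the cycles $O_j$, oriented by putting $\nu=iy$ along $\gamma_j$. Then
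\begin{equation}\label{eta}
\eta_P=\sum_j\Big(\frac1{2\pi i}\oint_{\gamma_j}\frac{P\,d\lambda}{y}\Big)d\theta_j .
\end{equation}

The $m$ periods in \eqref{eta} are independent functionals of $P$, because a real polynomial annihilated by all of them has a zero in every gap. So there is a unique monic $\Pi$ of degree $m$ such that $\Pi/y$ has zero periods, and it has one zero $\lambda_j$ in each $g_j$. Let $p=\lambda+O(1/\lambda)$ be the primitive of $\Pi/y$. On the two sides of $g_j$ we have $p=p_j\pm iv$, where $p_j$ is a real constant. The function $v$ is positive in $g_j$ and vanishes at its ends. Put
\[
I_l=\frac2\pi\int_{g_l}v\,d\lambda=-\frac1{\pi i}\oint_{\gamma_l}p\,d\lambda,\qquad |I|=\sum_lI_l,\qquad K_{lj}=\frac1{2\pi i}\oint_{\gamma_l}\frac{p'\,d\lambda}{\lambda-\lambda_j}.
\]
Integration by parts and the residue at infinity give
\begin{equation}\label{K}
K_{lj}=-\frac1\pi\int_{g_l}\frac{v\,d\lambda}{(\lambda-\lambda_j)^2}<0\quad(l\ne j),\qquad \sum_lK_{lj}=1 .
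\end{equation}
Consequently, for $\zeta\in\mathbb R^m$,
\begin{equation}\label{max}
(K^\intercal\zeta)_j=\zeta_j+\sum_{l\ne j}|K_{lj}|(\zeta_j-\zeta_l).
\end{equation}
Looking at the smallest component, we see that $K^\intercal\zeta\ge0$ implies $\zeta\ge0$. So $K$ is invertible and $K^{-1}$ has nonnegative entries. The vector $c=2K^{-1}I$ satisfies
\begin{equation}\label{c}
K_{jj}c_j=2I_j+\sum_{l\ne j}|K_{jl}|c_l,\qquad c_j>0,\qquad\sum_jc_j=2|I| .
\end{equation}
Put
\[
F=4\lambda-\sum_j\frac{c_j}{\lambda-\lambda_j},\qquad d_j=c_j\,v''(\lambda_j)^2>0 .
\]
The equation $Kc=2I$ says that $Fp'$ has zero periods. Let $q=2\lambda^2+O(1/\lambda)$ be its primitive, and let $q_j$ be the constant value of $\operatorname{Re}q$ on $g_j$.

By \eqref{X},
\[
\eta_P(X)=\frac1{2\pi i}\oint_\Gamma\frac{2pP}{y}\,d\lambda=\sum_j\frac{2p_j}{2\pi i}\oint_{\gamma_j}\frac{P}{y}\,d\lambda ,
\]
because $(p-p_j)P/y$ is holomorphic near $\bar g_j$. The same computation applies to $Y_0$ and $q$. Comparing with \eqref{eta}, we find that the vectors in \eqref{fg} are
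\[
k_j=2p_j,\qquad\omega_j=2q_j .
\]

We write $\delta$ for a variation of the branch points, taken at fixed $\lambda$.

\begin{lemma}\label{var}
The variations with $\delta k=0$ are in linear one-to-one correspondence with the vectors $\xi\in\mathbb R^m$. With $\sigma=\sum\xi_j$, they satisfy
\begin{equation}\label{main}
\delta I=K\xi,\qquad (K^\intercal\delta\omega)_j=4\sigma-d_j\xi_j .
\end{equation}
\end{lemma}

\begin{proof}
Near an end $E$ of $g_l$, the functions $p-p_l$ and $q-q_l$ are $(\lambda-E)^{1/2}$ times analytic functions. Hence
\begin{equation}\label{edge}
\delta p=\delta p_l-p'\,\delta E+O(|\lambda-E|^{1/2}),\qquad\delta q=\delta q_l-q'\,\delta E+O(|\lambda-E|^{1/2}).
\end{equation}
If $\delta k=0$, then $y\,\delta p$ has no jumps and is $O(\lambda^{m-1})$. So it is a real polynomial of degree less than $m$, and
\[
\delta p=-\frac12\sum_j\xi_j\phi_j,\qquad \phi_j=\frac{p'}{\lambda-\lambda_j},
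\]
for a unique $\xi\in\mathbb R^m$. By \eqref{edge}, $\xi=0$ forces all $\delta E$ to vanish. The space $\{\delta k=0\}$ has dimension at least $m$, so the correspondence is bijective. Integration over $\gamma_l$ gives $\delta I=K\xi$.

Put $W=\delta q-F\delta p$. Then $W=2\sigma+O(1/\lambda)$ at infinity. By \eqref{edge}, $W-\delta q_l=O(|\lambda-E|^{1/2})$ at the ends of $g_l$. Both $W-\delta q_l$ and $\phi_j$ change sign across $g_l$. So their product is meromorphic near $\bar g_l$, and its only possible pole is $\lambda_l$. For $l\ne j$ there is no pole, since $\phi_j(\lambda_l)=0$. For $l=j$ the residue is $-\frac12c_j\xi_jp''(\lambda_j)^2=\frac12d_j\xi_j$. Integrating $W\phi_j$ over $\Gamma$, we obtain
\[
2\sigma=\sum_lK_{lj}\,\delta q_l+\tfrac12d_j\xi_j . \qedhere
\]
\end{proof}

\begin{proposition}\label{nondeg}
The map $R\mapsto(k,\omega)$ is a local diffeomorphism at every point of $\mathcal R_m$.
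\end{proposition}

\begin{proof}
If $\delta k=\delta\omega=0$, then $\xi_j=4\sigma/d_j$ by \eqref{main}, and so $\sigma(1-4\sum1/d_j)=0$. It therefore suffices to prove that $4\sum1/d_j>1$.

The function $F$ increases between its poles, so $F-F(E_1)$ has $m+1$ zeros, all real and simple. One of them is $E_1$. The polynomial $\Pi\,(F-F(E_1))$ has a zero in each $g_j$, because $q'-F(E_1)p'$ has zero periods. This zero is not $\lambda_j$, since $c_j\ne0$. So the other $m$ zeros of $F-F(E_1)$ lie in the gaps, where $R<0$.

Now consider the rational function
\[
\frac{R}{\Pi^2\,(F-F(E_1))}=\frac1{4\lambda}+O(\lambda^{-2}).
\]
It is regular at $E_1$, and its residue at $\lambda_j$ is $1/d_j$. Its residues at the remaining $m$ poles are values of $R/(\Pi^2F')$ in the gaps, so they are negative. All the residues add up to $1/4$, whence $\sum1/d_j>1/4$.
\end{proof}

\section{Approximation of the finite-gap solutions for all times}

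\begin{proof}[Proof of Theorem \ref{t1}]
Let the given solution lie on $\mathbb T_{R^0}$, and put $\varepsilon=h^2$. The map $(A,B)\mapsto R$ is polynomial in $\varepsilon$, and for $\varepsilon=0$ it is a submersion along $\mathbb T_{R^0}$. So for $(\varepsilon,R)$ near $(0,R^0)$, its level set in a fixed neighbourhood of $\mathbb T_{R^0}$ is a torus $\mathbb T_{\varepsilon,R}$, which depends analytically on the parameters.

The fields $D_\mu$ at $m$ fixed distinct real points are tangent to these tori and remain independent. They commute, also for $\varepsilon<0$, since this is a polynomial identity in $\varepsilon$. As in the Liouville--Arnold theorem \cite{Ar}, their flows define a transitive action of $\mathbb R^m$. Its period lattice depends analytically on $(\varepsilon,R)$ by the implicit function theorem. Starting from an analytic choice of base points, we obtain diffeomorphisms
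\[
\Phi(\cdot\,;\varepsilon,R):\mathbb T^m\to\mathbb T_{\varepsilon,R},
\]
analytic in all variables, in which these fields are constant. For $\varepsilon=0$ they give the angles of Section \ref{s3}.

By Lemma \ref{comm}, $Y_h$ and $S_h$ commute with all translations of $\mathbb T^m$. So $Y_h$ is a constant vector $\omega(h^2,R)$, and $S_h$ is a translation. Since $S_0$ is the identity and $S_{-h}=S_h^{-1}$, the translation vector is $h\,k(h^2,R)$ with $k$ analytic. For $h=0$ these are the vectors $k,\omega$ of Section \ref{s3}. Define
\[
\Psi(\theta;h,R)=\psi_h^+\big(\Phi(\theta-\tfrac h2k(h^2,R);h^2,R)\big).
\]
By \eqref{rev} and $\psi_h^-=\psi_{-h}^+$, this function is even in $h$, so it is analytic in $h^2$. By Proposition \ref{red},
\[
\psi_n(t)=\Psi\big(\theta+nh\,k(h^2,R)+t\,\omega(h^2,R);h,R\big)
\]
solves \eqref{al} for every $\theta$.

Proposition \ref{nondeg} and the implicit function theorem give an analytic curve $R(\varepsilon)$ with $R(0)=R^0$ and
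\[
k(\varepsilon,R(\varepsilon))=k(0,R^0),\qquad\omega(\varepsilon,R(\varepsilon))=\omega(0,R^0).
\]
Then $U(\theta,h^2)=\Psi(\theta;h,R(h^2))$ has the required properties. The upper bound follows from the compactness of $\mathbb T^m$.

For the lower bound, suppose that along a sequence $h\to0$ there are solutions of \eqref{al} with $e_n=\psi_n-\psi(nh,t)=o(h^2)$ uniformly. Taylor's formula gives
\[
\frac{de_n}{dt}-\frac{i}{h^2}(e_{n+1}-2e_n+e_{n-1})=ih^2\Big(\frac{\psi_{xxxx}}{12}-|\psi|^2\psi_{xx}\Big)(nh,t)+o(h^2).
\]
Multiply by $h^{-1}\chi(nh,t)$ with $\chi\in C_c^\infty(\mathbb R^2)$, sum over $n$ and integrate in $t$. Moving the derivative and the differences onto $\chi$ and letting $h\to0$, we get $\psi_{xxxx}=12|\psi|^2\psi_{xx}$. Multiplying by $\bar\psi_{xx}$ and taking the mean in $x$, we find that $|\psi_{xxx}|^2+12|\psi\psi_{xx}|^2$ has mean zero. Since $\psi$ is quasi-periodic, $\psi_{xxx}=0$, and so $\psi$ is constant in $x$.
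\end{proof}

\section{The functional class of periodic solutions}

For a potential $\psi\in L^2(\mathbb R/\mathbb Z)$, let $\Delta(\lambda)$ be half the trace of the monodromy matrix of $\partial_x-\mathcal L$. Its gaps $g_j$ are now labelled by $j\in\mathbb Z$, and some of them may be empty. On $g_j$ define $v>0$ by $\cosh v=|\Delta|$. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{GK,Ko} The function $\Delta$ depends analytically on $\lambda$ and on the potential. In each open gap $\Delta'$ has exactly one zero $\lambda_j$, which is simple, and $|g_j|\le2v(\lambda_j)$. Every potential has an $L^2$-neighbourhood and an index $J$ such that, on this neighbourhood and for $|j|\ge J$, the gap $g_j$ lies within $\pi/4$ of $\pi j$, the other gaps are at distance at least $1$ from it, and $|\Delta''|\le2$ on it.

\item[(F2)] \cite{GK} The Birkhoff map $\Omega:\psi\mapsto(z_j)_{j\in\mathbb Z}$ is a bianalytic diffeomorphism from $H^s$ onto $\ell^2_s=\{\sum\langle j\rangle^{2s}|z_j|^2<\infty\}$, for each integer $s\ge0$. We have $|z_j|^2=I_j=\frac2\pi\int_{g_j}v$ and $\sum I_j=\|\psi\|_{L^2}^2$, and $\Delta$ depends only on $I$. On $H^1$ the flow \eqref{nls} is $z_j(t)=z_j(0)\exp(-it\,\partial H/\partial I_j)$, where
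\[
H=\int_0^1(|\psi_x|^2+|\psi|^4)\,dx=\frac8\pi\int\lambda^2v\,d\lambda
\]
(see \cite{Ko} for the last identity).

\item[(F3)] \cite{GH,GK,Ko} A nonzero potential with finitely many open gaps generates a finite-gap solution. The zeros of $R$ are the ends of the open gaps, $\cos p=\Delta$, and $p_j=\pi j$. In particular $k_j=2\pi j$.

\item[(F4)] \cite{Bo} The flow \eqref{nls} is globally defined on $L^2$ and is continuous in the initial data, uniformly on bounded time intervals.
\end{enumerate}

Consider the potentials with a given finite set of open gaps. Their branch points are analytic functions of the nonzero actions, and $k$ is constant. So Lemma \ref{var} applies to every variation $\delta I$, with $\xi=K^{-1}\delta I$. Moreover,
\[
\delta H=-\frac4{\pi i}\oint_\Gamma\lambda^2\delta p\,d\lambda=-\frac2{\pi i}\oint_\Gamma q\,\delta p\,d\lambda=\sum_l2q_l\,\delta I_l ,
\]
since $(q-q_l)\delta p$ is holomorphic near $\bar g_l$. Thus $\partial H/\partial I_l$ is the frequency $\omega_l$ of Section \ref{s3}.

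The next lemma allows us to adjust finitely many frequencies, with bounds that do not depend on the number of gaps. We write $\|f\|$ for the maximum norm.

\begin{lemma}\label{adj}
Let $\psi_0\in L^2$ have infinitely many open gaps, and let $S$ be a finite set of their indices. There are a finite set $T\supset S$ of such indices, an $L^2$-neighbourhood $\mathcal U$ of $\psi_0$ and a constant $C$ with the following property. For every finite-gap potential in $\mathcal U$, the gaps with indices in $T$ are open. For every $f\in\mathbb R^T$, exactly one $\xi$ supported in $T$ gives $\delta\omega|_T=f$, and
\[
|\delta I_l|\le C\|f\|\,I_l\qquad\text{for all open gaps }g_l .
\]
\end{lemma}

\begin{proof}
Start with a bounded neighbourhood $\mathcal U$ as in (F1). Let $|j|\ge J$ be the index of an open gap of a finite-gap potential in $\mathcal U$. By \eqref{K}, $|K_{jl}|\le I_j/2$ for $l\ne j$, and $K_{jj}\ge1$. So \eqref{c} gives $c_j\le(2+|I|)I_j$. Also,
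\[
I_j\le\frac4\pi v(\lambda_j)^2,\qquad |v''(\lambda_j)|=\frac{|\Delta''(\lambda_j)|}{\sinh v(\lambda_j)}\le\frac2{v(\lambda_j)} .
\]
Hence $d_j\le6(2+|I|)$. We enlarge $S$ by sufficiently many indices $|j|\ge J$ of open gaps of $\psi_0$, and shrink $\mathcal U$ so that the chosen gaps stay open. This gives a finite set $T$ with
\begin{equation}\label{big}
4\sum_{j\in T}1/d_j\ge2 .
\end{equation}
Shrink $\mathcal U$ again so that $I_j$, $|v''(\lambda_j)|$ and $\operatorname{dist}(\lambda_j,\partial g_j)$ have positive lower bounds for $j\in T$. Then \eqref{K} and \eqref{c} give
\begin{equation}\label{unif}
K_{jj}\le C,\qquad |K_{lj}|\le CI_l,\qquad d_j\ge1/C\qquad(j\in T,\ \text{all }l).
\end{equation}

Let $\xi$ be supported in $T$, and put $\zeta=\delta\omega$ and $f=\zeta|_T$. We claim that $\|\xi\|\le C\|f\|$. Changing the sign of $\xi$ if necessary, assume $\sigma\ge0$. For $j\notin T$, \eqref{main} gives $(K^\intercal\zeta)_j=4\sigma$. By \eqref{max}, a minimum of $\zeta$ attained outside $T$ is at least $4\sigma$, and a maximum attained outside $T$ is at most $4\sigma$. Therefore
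\[
-\|f\|\le\zeta_l\le\max(\|f\|,4\sigma)\qquad\text{for all }l .
\]
For $j\in T$ the lower bound gives $(K^\intercal\zeta)_j\le2K_{jj}\|f\|$. So $\xi_j\ge4\sigma/d_j-C\|f\|$ by \eqref{main} and \eqref{unif}. Summing over $T$ and using \eqref{big}, we get $\sigma\ge2\sigma-C\|f\|$. Hence $\sigma$ and $\|\zeta\|$ are at most $C\|f\|$, and the claim follows from \eqref{main}.

The linear map $\xi\mapsto f$ of $\mathbb R^T$ is therefore invertible. The bound on $\delta I=K\xi$ follows from \eqref{unif}.
\end{proof}

Truncating the Birkhoff coordinates gives finite-gap solutions which are close to a given solution on bounded time intervals. Lemma \ref{adj} removes the restriction on time.

\begin{proposition}\label{dense}
Let $\psi$ be as in Theorem \ref{t2}, with $\psi_0\neq0$. For every $\epsilon>0$ there is a $1$-periodic finite-gap solution $\varphi$ with $\sup_{t\in\mathbb R}\|\varphi(t)-\psi(t)\|_{H^s}<\epsilon$.
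\end{proposition}

\begin{proof}
We may assume that $z=\Omega(\psi_0)$ has infinite support. Let $z^L$ be its truncation to $|j|\le L$, with frequencies $\omega_j^L$. By (F2) and (F4), $z_j^Le^{-i\omega_j^Lt}$ converges, locally uniformly in $t$, to the coordinate $z_j(t)$ of $\psi(t)$. If $z_j\ne0$, this forces $\omega_j^L$ to converge to a limit $\omega_j^*$, and then $z_j(t)=z_je^{-i\omega_j^*t}$. If $z_j=0$, then $z_j(t)=0$.

So the orbit lies in the torus $\{z':|z'_j|=|z_j|\text{ for all }j\}$, which is compact in $\ell^2_s$. By the continuity of $\Omega^{-1}$, there is $\eta>0$ such that it suffices to achieve
\begin{equation}\label{goal}
\sup_t\|\Omega(\varphi(t))-z(t)\|_{\ell^2_s}\le4\eta .
\end{equation}
Choose a finite set $S\subset\operatorname{supp}z$ outside which the $\ell_s^2$-norm of $z$ is at most $\eta$. Take $T$, $\mathcal U$ and $C$ from Lemma \ref{adj}, and put
\[
f^L=(\omega_j^*-\omega_j^L)_{j\in T},
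\]
so that $f^L\to0$ as $L\to\infty$.

Starting from $z^L$, keep the arguments of the coordinates fixed, and move the nonzero actions according to
\[
\frac{dI}{d\tau}=K\xi,\qquad0\le\tau\le1 .
\]
Here $\xi=\xi(I)$ is given by Lemma \ref{adj} with $f=f^L$, and it depends analytically on $I$. As long as the potential is in $\mathcal U$, we have $|d\log I_l/d\tau|\le C\|f^L\|$. So for large $L$ the actions stay positive, the potential stays in a closed ball inside $\mathcal U$, and the solution exists up to $\tau=1$. Its endpoint $\tilde z$ satisfies
\[
\tilde z_j=z^L_j\,\big(1+O(\|f^L\|)\big)\ \text{ uniformly in }j,\qquad \omega_j(\tilde z)=\omega_j^*\ \text{ for }j\in T .
\]

Let $\varphi$ be the finite-gap solution with $\Omega(\varphi(0))=\tilde z$. For $j\in T$, the two solutions have the same frequency, so their $j$th coordinates differ by $|\tilde z_j-z_j|$ at all times. For $j\notin T$ they differ by at most $3|z_j|$ when $L$ is large. The left side of \eqref{goal} is thus at most $O(\|f^L\|)\|z\|_{\ell_s^2}+3\eta$. This proves \eqref{goal} for large $L$.
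\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The case $\psi_0=0$ is trivial. Otherwise fix $\epsilon>0$, take $\varphi$ from Proposition \ref{dense}, and apply Theorem \ref{t1} to it. By (F3) we have $k\in2\pi\mathbb Z^m$. So the function $\varphi_h(x,t)=U(\theta+xk+t\omega,h^2)$ is $1$-periodic in $x$, and for small $h=1/P$ its samples form a global $P$-periodic solution $\psi^h$ of \eqref{al}. Uniformly in $t$,
\[
\|\varphi_h-\varphi\|_{H^s}\le C_\varphi h^2,\qquad\|\mathcal I_h\psi^h-\varphi_h\|_{H^s}\le C_sh^2\|\varphi_h\|_{H^{s+2}}\le C_\varphi h^2 .
\]
Hence $\sup_t\|\mathcal I_h\psi^h-\psi\|_{H^s}<2\epsilon$ for all large $P$. Letting $\epsilon$ tend to zero sufficiently slowly as $P\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}

We have constructed reductions of the lattice \eqref{al} of every order, with invariant tori that remain regular as $h\to0$. On these tori the lattice reproduces exactly the wave numbers and frequencies of any finite-gap solution of the defocusing NLS system. This gives second-order convergence on the whole space-time plane. It also gives convergence for all times to every periodic $L^2$ solution.

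Two questions remain. Theorem \ref{t2} gives no rate of convergence for solutions with infinitely many open gaps. The focusing case $\alpha<0$ is not covered, because Proposition \ref{nondeg} and Lemma \ref{adj} rely on the reality of the spectrum.

\end{document}
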